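\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\inj}{\operatorname{inj}}

\begin{document}

\title{{\LARGE\sf Erd{\H o}s-R{\'e}nyi Equivalence for Percolation in the Sherrington-Kirkpatrick Spin Glass}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Machta, Newman and Stein expressed the limiting densities of the giant two-replica clusters of the Sherrington-Kirkpatrick spin glass in terms of the spin overlap. We determine the law of the whole doubly occupied Fortuin-Kasteleyn graph. Up to isomorphism, it is within total variation distance $O(N^{-1/2})$ of two independent Erd{\H o}s-R{\'e}nyi graphs. This holds for fixed typical couplings, simultaneously for all pairs of spin configurations whose overlap is bounded away from $\pm1$. Using recent results on the overlap, we then obtain the limit law of the fluctuations of the two giant clusters at every low temperature, for Gaussian couplings. It has an explicit bias given by the Parisi measure. We also find the size of the third cluster and the scaling limit at the critical point, which differs from the one previously announced. The proofs rest on a sharp $\chi^2$ bound for randomly relabelled inhomogeneous random graphs.
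\end{abstract}

\section{Introduction}
\label{sec:intro}

The Fortuin-Kasteleyn (FK) representation~\cite{FK} turns ferromagnetic order into percolation. For spin glasses, Machta, Newman and Stein~\cite{MNS0,MNS} proposed to look at two replicas. They used either the bonds that are FK-occupied in both replicas (TRFK) or the blue bonds of Chayes, Machta and Redner~\cite{CMR} (CMR). For the Sherrington-Kirkpatrick (SK) model with overlap $Q$, the main theorems of~\cite{MNS} say that the two largest blue clusters have densities $D_\pm+o(1)$, where $D_\pm=(1\pm|Q|)/2$, and that the two largest TRFK clusters have densities $D_\pm\theta(2\beta^2D_\pm)+o(1)$. Here $\theta$ is the mean-field percolation probability. The number of giant clusters below the critical temperature was obtained under unproved hypotheses on $Q$.

The proofs in~\cite{MNS} average over the couplings and place the bond variables between two product measures. In the TRFK case the numbers of bonds under these two measures differ by order $\sqrt N$, which is the size of the fluctuations. The comparison therefore cannot give the law of the fluctuations, and it applies directly only to monotone events.

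Much has since been learned about the overlap. Lopatto~\cite{Lop} proved full replica symmetry breaking for all $\beta>1$. For Gaussian couplings, Aronow and Lopatto~\cite{AL} identified the limiting overlap array, and Du and Huang~\cite{DH} found the limit of $N^{1/3}Q$ at $\beta=1$. These results can be inserted into the density formulas, but they do not improve the precision of those formulas. The recent rigorous work on two-replica percolation that we know of~\cite{Pei1,GNS} concerns short-range models.

In this paper we strengthen the results of~\cite{MNS} in three ways. First, we replace the density formulas by an approximation of the whole unlabelled TRFK graph in total variation (Theorem~\ref{thm:TV}), and we reduce the error in the blue cluster sizes from $o(N)$ to $O(1)$ (Theorem~\ref{thm:blue}). Both results hold for fixed couplings and all spin configurations at once, so the spins need not be in equilibrium. They require eight moments of the couplings in place of exponential moments. Second, we describe the low temperature phase to the next order (Theorems~\ref{thm:low} and~\ref{thm:CLT}). Third, we find the critical scaling limit (Theorem~\ref{thm:crit}). It depends on the fluctuations of the overlap, contrary to a statement in Remark~1.1 of~\cite{MNS}.

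Section~\ref{sec:results} contains the definitions and the first four theorems. The critical window is treated in Section~\ref{sec:critical}, and the proofs are in Section~\ref{sec:proofs}. The main tool is Lemma~\ref{lem:relabel}, which says that a graph with independent edges is close to an Erd{\H o}s-R{\'e}nyi graph, once its labels are forgotten, if a certain matrix has bounded operator norm. That norm can be bounded for all spin configurations together because changing the spins only conjugates a matrix by signs.

The closest earlier results on random graphs are these. Janson~\cite{Jan} characterized the asymptotic equivalence of \emph{labelled} graphs with independent edges. Such equivalence fails here, since about half of the bonds in a sector are forbidden. Bollob\'as, Janson and Riordan~\cite{BJR} obtained the density of the giant component under a cut norm condition. Han and Niles-Weed~\cite{HNW} bounded the $\chi^2$ divergence for a randomly permuted \emph{sequence} of independent variables.

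\begin{remark}
The papers~\cite{Lop,AL,DH,Pei2} are recent preprints. We use them only for information about the overlap of Gibbs samples, and we state what we use. Theorems~\ref{thm:TV} and~\ref{thm:blue} and parts (a) and (b) of Theorem~\ref{thm:crit} do not depend on them.
\end{remark}

\section{Main Results}
\label{sec:results}

Let $K=\{K_{ij}\}_{i<j}$ be i.i.d.\ with an even distribution $\rho$ that has variance one and a finite eighth moment. Set $J_{ij}=K_{ij}/\sqrt N$. Given configurations $\sigma^1,\dots,\sigma^k\in\{-1,1\}^N$, write $R_{\ell\ell'}=N^{-1}\sum_i\sigma_i^\ell\sigma_i^{\ell'}$ and $Q=R_{12}$. We speak of \emph{Gibbs replicas} when, given $K$, the configurations are independent samples from the measure proportional to $\exp(\beta\sum_{i<j}J_{ij}\sigma_i\sigma_j)$.

Given the couplings and the spins, the bonds $\{i,j\}$ are occupied independently with probabilities
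\begin{equation}
\label{eq:p}
p_{ij}=g(\beta|J_{ij}|)\,\one\{J_{ij}\sigma_i^\ell\sigma_j^\ell>0\ \mbox{ for }\ell=1,\dots,k\}.
\end{equation}
The three rules studied in~\cite{MNS} are
\[
\begin{array}{llll}
\mbox{CMR:}&k=2,&g(x)=1-e^{-4x};&\\
\mbox{TRFK:}&k=2,&g(x)=(1-e^{-2x})^2,&\gamma=2;\\
\mbox{mixed:}&k=3,&g(x)=(1-e^{-4x})(1-e^{-2x}),&\gamma=4.
\end{array}
\]
In the last two cases the constant $\gamma$ is chosen so that $|g(x)-2\gamma x^2|\le Cx^3$.

A \emph{sector} is a maximal set of sites on which $(\sigma_i^1\sigma_i^\ell)_{2\le\ell\le k}$ is constant. For $k=2$ the sectors are the sets where the replicas agree and disagree, and their sizes are $ND_\pm$. No occupied bond joins two sectors. The graphs $G_S$ of occupied bonds in the different sectors $S$ are independent, given the couplings and spins. Let $p_S$ be the average of $p_{ij}$ over the pairs in $S$. We write $G(n,p)$ for the Erd{\H o}s-R{\'e}nyi graph and $[G]$ for the isomorphism class of a graph $G$.

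\begin{theorem}
\label{thm:TV}
Consider the TRFK or the mixed rule. Fix $0<\beta_0\le\beta_1<\infty$ and $\varepsilon>0$. There is a constant $C$ such that, for each $N$ and each $\beta\in[\beta_0,\beta_1]$, the following holds for a set of couplings of probability at least $1-\varepsilon$. For all spin configurations and every sector $S$ of size $n\ge C\sqrt N$,
\begin{equation}
\label{eq:TV}
d_{\rm TV}\big([G_S],[G(n,p_S)]\big)\le\frac{C}{\sqrt n}
\end{equation}
and
\begin{equation}
\label{eq:pS}
\Big|np_S-\gamma\beta^2\frac nN\Big|\le\frac{C}{\sqrt N}.
\end{equation}
In~\eqref{eq:TV} the couplings and spins are fixed, and only the bonds are random.
\end{theorem}

Thus every distributional limit theorem for an isomorphism invariant of $G(n,p)$ carries over to the sectors, whether or not the invariant is monotone. The spins may depend on the couplings in any way. For example, they may be Gibbs samples in a field, ground states, or the states of a dynamics at a given time.

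\begin{theorem}
\label{thm:blue}
Consider the CMR rule, and fix $\beta,\varepsilon,\delta>0$. There are $C,c>0$ such that, for each $N$, the following holds for a set of couplings of probability at least $1-\varepsilon$. For all spin configurations and every sector $S$ with $|S|\ge\delta N$, one blue cluster contains all but at most $C$ sites of $S$, with conditional probability at least $1-Ce^{-c\sqrt N}$.
\end{theorem}

We now turn to Gibbs replicas with $\beta>1$. Let $\mu$ be the Parisi measure, the minimizer of the Parisi functional at inverse temperature $\beta$. We use two known facts.
\begin{itemize}
\item Fact F1~\cite{Lop}. The support of $\mu$ is an interval $[0,q_\beta]$ with $q_\beta>0$, and $\mu(\{0\})=0$.
\item Fact F2~\cite{AL}. For Gaussian $\rho$, the array $(R_{\ell\ell'})_{\ell<\ell'}$ converges in distribution to $(\epsilon_\ell\epsilon_{\ell'}r_{\ell\ell'})$. The $\epsilon_\ell$ are independent fair signs, independent of the nonnegative exchangeable array $r$. One has $r_{12}\sim\mu$ and $r_{12}\ge\min(r_{13},r_{23})$. Given the overlaps of the first $j$ replicas, $r_{1,j+1}$ has law $j^{-1}(\mu+\sum_{\ell=2}^j\delta_{r_{1\ell}})$ (the Ghirlanda-Guerra identities).
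\end{itemize}
The hypotheses of~\cite{MNS} require the following of every subsequential limit of the overlaps, almost surely: $Q\ne0$ (P$1'$); $|Q|<1$ (P$2'$); $|Q|<1-\beta^{-2}$ (P$3'$); the two smallest of $|R_{12}|,|R_{13}|,|R_{23}|$ are equal (P$4'$); and $R_{12}R_{13}R_{23}\ge0$ (P$5'$).

Let $L_1\ge L_2\ge\cdots$ be the TRFK cluster sizes, and put $c_\pm=2\beta^2D_\pm$. For $c>1$, let $\theta(c)$ be the positive solution of $\theta=1-e^{-c\theta}$, and let
\[
s(c)=\frac{\sqrt{\theta(c)(1-\theta(c))}}{1-c(1-\theta(c))}.
\]
Set $\theta(c)=0$ for $c\le1$. The symbols $O_P$ and $o_P$ denote bounds in probability.

\begin{theorem}
\label{thm:low}
Suppose that $\rho$ has a finite moment generating function, as in~\cite{MNS}. For Gibbs replicas and every $\beta>1$ the following hold.

(a) $q_\beta<1-\beta^{-2}$, and $\Prob(|Q|>q_\beta+\varepsilon)\to0$ for all $\varepsilon>0$. Properties P$1'$--P$5'$ are valid.

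(b) There are exactly two giant TRFK clusters, and their densities are different. More precisely,
\[
L_1=ND_+\theta(c_+)+O_P(\sqrt N),\qquad L_2=ND_-\theta(c_-)+O_P(\sqrt N),
\]
\[
L_3=(1+o_P(1))\,\frac{\log N}{c_--1-\log c_-}.
\]
\end{theorem}

Part (a) is a short deduction from F1, F2 and a known comparison argument. It makes Theorems 4--8 of~\cite{MNS} unconditional for all the coupling distributions considered there. A bound $L_3=O(\log N)$ was announced in~\cite{MNS} without proof.

For Gaussian couplings we can identify the terms of order $\sqrt N$. Define
\begin{equation}
\label{eq:Lambda}
\Lambda_+(q)=\int\big[(r+q)^2+(q-r)_+^2\big]\,d\mu(r),\qquad
\Lambda_-(q)=\int(r-q)_+^2\,d\mu(r).
\end{equation}

\begin{theorem}
\label{thm:CLT}
Let $\rho$ be Gaussian, and let $m_3=\E|K_{12}|^3=2\sqrt{2/\pi}$. For Gibbs replicas and every $\beta>1$,
\[
\Big(|Q|,\ \frac{L_1-ND_+\theta(c_+)}{\sqrt N},\ \frac{L_2-ND_-\theta(c_-)}{\sqrt N}\Big)\to(q,Y_+,Y_-)
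\]
in distribution, where
\begin{equation}
\label{eq:Y}
Y_\pm=\sqrt{\frac{1\pm q}{2}}\;s\big(\beta^2(1\pm q)\big)\,Z_\pm-m_3\beta^3\,\theta'\big(\beta^2(1\pm q)\big)\,\Lambda_\pm(q).
\end{equation}
Here $q\sim\mu$, the $Z_\pm$ are standard normal, and the three are independent.
\end{theorem}

\begin{remark}
The first term of~\eqref{eq:Y} is the usual random graph fluctuation. The second comes from the dependence of the spins on the couplings. It shows that $p_S$ cannot be replaced by $\gamma\beta^2/N$ in~\eqref{eq:TV}. Since $\Lambda_-'(q)=-2\int_q^1\mu((r,1])\,dr$, the bias of the smaller giant, as a function of $q$, determines the Parisi measure.
\end{remark}

\section{Criticality and Percolation}
\label{sec:critical}

Aldous~\cite{Ald} proved that if $n^{1/3}(np-1)\to t$, then the ordered component sizes of $G(n,p)$, divided by $n^{2/3}$, converge in distribution in $\ell^2$. The limit $\xi(t)$ is the ordered sequence of lengths of the excursions of $B_x+tx-x^2/2$ above its running minimum, where $B$ is a Brownian motion. Let $\xi'$ be an independent copy of $\xi$, and let $\cup$ denote the merging of two sequences in decreasing order.

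\begin{theorem}
\label{thm:crit}
Let $\beta=1+\lambda N^{-1/3}$ and $t=2^{2/3}\lambda$. Let the two spin configurations have any joint law with the couplings for which $N^{1/3}Q$ converges in distribution to some $X$.

(a) With $X$ independent of $\xi$ and $\xi'$,
\begin{equation}
\label{eq:crit}
(N/2)^{-2/3}(L_1,L_2,\dots)\to\xi(t+2^{-1/3}X)\cup\xi'(t-2^{-1/3}X)
\end{equation}
in distribution in $\ell^2$.

(b) This limit has the law of $\xi(t)\cup\xi'(t)$ only if $X=0$ almost surely.

(c) For Gibbs replicas at $\beta=1$, with $\rho$ Gaussian or bounded, \eqref{eq:crit} holds with $X$ distributed according to the disorder average of the Du--Huang overlap law. For every $\rho$ with a finite moment generating function, the left side of~\eqref{eq:crit} for Gibbs replicas at $\beta=1$ does not converge to $\xi(0)\cup\xi'(0)$.
\end{theorem}

\begin{remark}
Remark~1.1 of~\cite{MNS} states that the critical clusters have the same limit as those of two independent copies of $G(N/2,2\beta^2/N)$. That limit is $\xi(t)\cup\xi'(t)$, so the statement fails at $\lambda=0$. The reason is that the overlap and the percolation window both have scale $N^{-1/3}$. The overlap moves the two sectors through the window by opposite random amounts. For $\lambda\ne0$ we do not identify $X$ for Gibbs replicas; a prediction is given in~\cite{DH}.
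\end{remark}

\section{Proofs}
\label{sec:proofs}

We begin with four lemmas. The first three concern deterministic matrices and do not involve the spin glass. In them $a$ is a real symmetric $n\times n$ matrix with zero diagonal and operator norm $\|a\|\le\kappa$, where $\kappa\ge1$ and $n\ge2$. The letter $\pi$ denotes a uniform random permutation of $\{1,\dots,n\}$. For a pair $e=\{i,j\}$ we write $a_e=a_{ij}$ and $\pi e=\{\pi(i),\pi(j)\}$.

\begin{lemma}
\label{lem:mgf}
Let $X_a=\sum_ea_ea_{\pi e}$. For $t\ge0$, $\E e^{tX_a}$ is bounded by a constant depending only on $t$ and $\kappa$.
\end{lemma}

\noindent{\bf Proof.}
We decouple, as in the proof of the Hanson-Wright inequality in~\cite{RV}. A uniformly chosen set $V$ of $h=\lfloor n/2\rfloor$ sites separates a given pair with probability $w\ge1/2$. So $X_a$ is the average over $V$ of $w^{-1}X_V$, where
\[
X_V=\sum_{i\in V,\,j\notin V}a_{ij}a_{\pi(i)\pi(j)}.
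\]
By Jensen's inequality it suffices to bound $\E e^{\lambda X_V}$ for fixed $V$ and $\lambda=t/w\le2t$.

Condition on the values of $\pi$ outside $V$. Then $\pi$ is a uniform bijection from $V$ to a fixed set, and
\[
X_V=\sum_{i\in V}M_{i\pi(i)},\qquad M_{iu}=\sum_{j\notin V}a_{ij}a_{u\pi(j)}.
\]
The $h\times h$ matrix $M$ is a product of two submatrices of $a$, so $\|M\|\le\kappa^2$. Hence $|M_{iu}|\le\kappa^2$, $|\sum M_{iu}|\le h\kappa^2$ and $\sum M_{iu}^2\le h\kappa^4$.

The permanent inequality of Carlen, Lieb and Loss~\cite{CLL} states that $\E\prod_if_i(\pi(i))\le\prod_i(h^{-1}\sum_uf_i(u)^2)^{1/2}$ for nonnegative functions $f_i$. Together with $x\le e^{x-1}$ and $e^y-1\le y+y^2e^{|y|}/2$, it bounds the conditional expectation of $e^{\lambda X_V}$ by
\[
\exp\Big(\frac1{2h}\sum_{i,u}(e^{2\lambda M_{iu}}-1)\Big)\le\exp\big(\lambda\kappa^2+\lambda^2\kappa^4e^{2\lambda\kappa^2}\big).
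\]
This proves the lemma.

\medskip
For a multigraph $T$, let $\hom(T)=\sum_\phi\prod_{\{x,y\}\in T}a_{\phi(x)\phi(y)}$, where $\phi$ runs over all maps from the vertices of $T$ to $\{1,\dots,n\}$. Let $\inj(T)$ be the same sum over injective maps, and let $|T|$ be the number of edges. Contracting each two-edge-connected component of $T$ to a point leaves a forest. Mingo and Speicher~\cite{MS} proved that
\begin{equation}
\label{eq:MS}
|\hom(T)|\le\|a\|^{|T|}\,n^{\nu(T)/2},
\end{equation}
where $\nu(T)$ is the number of points of degree one in this forest plus twice the number of its isolated points.

\begin{lemma}
\label{lem:inj}
Suppose that $\sum_ea_e=0$. Let $H$ be a nonempty simple graph with $v$ vertices, none of them isolated, where $v^3\le\sqrt n/2$. Suppose that $H$ has $b$ vertices of degree at least two and $r$ isolated edges, and put $d=\lceil(b+r)/3\rceil$. Then
\[
|\inj(H)|\le6\,\kappa^{|H|}\,n^{v/2}\,(v^3/\sqrt n)^d.
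\]
\end{lemma}

\noindent{\bf Proof.}
For any map $\phi$, the sum of $\sgn(\omega)$ over the permutations $\omega$ of the vertices with $\phi\circ\omega=\phi$ is one if $\phi$ is injective, and zero otherwise. Therefore
\[
\inj(H)=\sum_\omega\sgn(\omega)\hom(H/\omega),
\]
where $H/\omega$ is obtained by merging each cycle of $\omega$ into one vertex. Call a vertex of $H$ \emph{free} if it has degree one and is fixed by $\omega$. Let $j$ be the number of vertices that are not free. At most $\binom vj j!\le v^j$ permutations have a given value of $j$.

The term of $\omega$ vanishes if $H/\omega$ has a loop, because $a$ has zero diagonal. It also vanishes if both ends of an isolated edge are free, because $\sum_ea_e=0$. So we may assume that $T=H/\omega$ has no loops and that $j\ge b+r$.

A two-edge-connected component of $T$ with a single vertex contributes one to $\nu(T)$ if it is a free vertex, and zero otherwise. Any other component contributes at most two, and it contains a cycle. That cycle uses at least two edges of the simple graph $H$, and so at least three vertices of $H$, none of them free. It follows that
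\[
\nu(T)\le v-j+2\lfloor j/3\rfloor\le v-\lceil j/3\rceil.
\]
By~\eqref{eq:MS},
\[
|\inj(H)|\le\kappa^{|H|}n^{v/2}\sum_{j\ge b+r}v^jn^{-\lceil j/3\rceil/2}
\le3\kappa^{|H|}n^{v/2}\sum_{i\ge d}(v^3/\sqrt n)^i,
\]
which gives the claim.

\begin{lemma}
\label{lem:relabel}
Let $G$ be a graph on $n$ vertices whose edges are independent, with probabilities $p_e$ of average $p\in(0,1)$. Suppose that the matrix
\[
a_e=\frac{p_e-p}{\sqrt{p(1-p)}}
\]
has norm at most $\kappa$. Let $L$ be the density, with respect to the law of $G(n,p)$, of the law of $G$ after a uniformly random relabelling. Then
\begin{equation}
\label{eq:chi}
\chi^2:=\E_{G(n,p)}(L-1)^2\le C(\kappa)/n.
\end{equation}
In particular, $d_{\rm TV}([G],[G(n,p)])\le\sqrt{C(\kappa)/n}$.
\end{lemma}

\noindent{\bf Proof.}
We use the orthogonal expansion that is standard for planted subgraph problems. Let $y_e$ be the indicator of the edge $e$, normalized to have mean zero and variance one under $G(n,p)$. Then
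\[
L=\E_\pi\prod_e(1+a_{\pi e}y_e)=\sum_Hw(H)\prod_{e\in H}y_e,\qquad w(H)=\E_\pi\prod_{e\in H}a_{\pi e}.
\]
Here $H$ runs over sets of edges, viewed as graphs without isolated vertices. Thus $\chi^2=\sum_{H\ne\emptyset}w(H)^2$. If $H$ has $v$ vertices, then $w(H)=\inj(H)/(n)_v$, where $(n)_v=n(n-1)\cdots(n-v+1)$. Put $h_0=\alpha\log n$ with $\alpha=1/(12\log(2\kappa^2))$.

\emph{Large graphs.} For $z>0$, the inequality $|1+x|\le e^{x+x^2/2}$ gives
\[
{\cal F}(z):=\sum_Hz^{|H|}w(H)^2=\E_\pi\prod_e(1+za_ea_{\pi e})\le\E_\pi e^{zX_a+z^2X_{a\circ a}/2}.
\]
The matrix $a\circ a=(a_{ij}^2)$ has row sums at most $\kappa^2$, so its norm is at most $\kappa^2$. By Lemma~\ref{lem:mgf} and the Cauchy-Schwarz inequality, ${\cal F}(z)\le C(z,\kappa)$. Taking $z=e^{1/\alpha}$, we get
\begin{equation}
\label{eq:large}
\sum_{|H|>h_0}w(H)^2\le z^{-h_0}{\cal F}(z)\le C/n.
\end{equation}
Since $\chi^2\le{\cal F}(1)$, we may also assume from now on that $n$ is large in terms of $\kappa$.

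\emph{Small graphs.} If $|H|\le h_0$, then $v\le2h_0$ and $b\le h_0$. So Lemma~\ref{lem:inj} applies, $(n)_v\ge n^v/2$, and $v^6\le n^{1/8}$. Let $\ell$ be the number of vertices of degree one that are not on isolated edges. Then $v=b+\ell+2r$ and $|H|\le b^2/2+\ell+r$. The number of graphs in $\{1,\dots,n\}$ with given $(b,\ell,r)$ is at most
\[
(n)_v\,\frac{2^{b^2/2}\,b^\ell}{b!\,\ell!\,r!},
\]
with $0^0=1$. Consequently
\begin{equation}
\label{eq:small}
\sum_{1\le|H|\le h_0}w(H)^2\le72\sum_{b,\ell,r}(2\kappa^2)^{b^2/2}\Big(\frac{v^6}n\Big)^d\,\frac{(\kappa^2b)^\ell\kappa^{2r}}{b!\,\ell!\,r!},
\end{equation}
where the sum is over triples with $b+r\ge1$, $b\le h_0$ and $v\le2h_0$.

The terms with $d=1$ have $b+r\le3$. They add up to at most
\[
Cn^{-1}\sum_\ell(\ell+6)^6(3\kappa^2)^\ell/\ell!=O(1/n).
\]
For $d\ge2$ we use $b^2\le3dh_0$, which gives $(2\kappa^2)^{b^2/2}\le n^{d/8}$. The product of the first two factors in~\eqref{eq:small} is then at most $n^{-3d/4}\le n^{-3/2}$. The last factor, summed over all triples, equals $\exp(\kappa^2+e^{\kappa^2})$. So~\eqref{eq:small} is $O(1/n)$, and with~\eqref{eq:large} this proves~\eqref{eq:chi}.

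Finally, relabelling does not change $[G]$, and total variation distance is at most $\sqrt{\chi^2}$. This completes the proof.

\begin{remark}
The order $1/n$ in~\eqref{eq:chi} is sharp. The paths with two edges contribute
\[
\frac{\big(|a\one|^2-\sum_{i,j}a_{ij}^2\big)^2}{2(n)_3}
\]
to $\chi^2$. This is asymptotic to $1/(2n)$ when $a$ is the centered adjacency matrix of a perfect matching.
\end{remark}

The last lemma compares coupling distributions. The argument goes back to Talagrand~\cite{Tal}, and Pei~\cite{Pei2} states the result for bounded couplings at $\beta=1$. We write $\langle\cdot\rangle$ for the average over Gibbs replicas.

\begin{lemma}
\label{lem:compare}
Let $\rho$ have a finite moment generating function, and fix $\beta$ and $k$. There is a constant $C$ such that, for all $N$ and every nonnegative function $A$ of $k$ replicas,
\[
C^{-1}\,\E_{\rm Gauss}\langle A\rangle\le\E_\rho\langle A\rangle\le C\,\E_{\rm Gauss}\langle A\rangle.
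\]
\end{lemma}

\noindent{\bf Proof.}
Let $f(x)=\langle A\rangle$ when one $K_e$ equals $x$ and the others are fixed. With $u=2k\beta/\sqrt N$ we have $e^{-u|x|}f(0)\le f(x)\le e^{u|x|}f(0)$. Each derivative inserts a factor of size $O(N^{-1/2})$ into the replica average, so $|f^{(4)}(x)|\le CN^{-2}f(x)$.

By Taylor's theorem, the mean of $f$ under either distribution is $f(0)+f''(0)/2+O(N^{-2}f(0))$. By Jensen's inequality it is at least $e^{-u}f(0)$. So the two means agree up to a factor $1+O(N^{-2})$. Replacing the $\binom N2$ couplings one at a time proves the lemma.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:TV}.}
Write $g_{ij}=g(\beta|J_{ij}|)$ and $m=\E g_{12}/2$. Define symmetric $N\times N$ matrices with zero diagonal by
\[
A_{ij}=g_{ij}/2-m,\qquad B_{ij}=\sgn(K_{ij})\,g_{ij}/2.
\]
They do not depend on the spins. For distinct $i,j$ in one sector, $\sigma_i^\ell\sigma_j^\ell$ does not depend on $\ell$, so~\eqref{eq:p} becomes
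\begin{equation}
\label{eq:decomp}
p_{ij}=m+A_{ij}+\sigma_i^1B_{ij}\sigma_j^1.
\end{equation}
Let $E_S$ be the restriction to $S$ of the matrix formed by the last two terms. Then $\|E_S\|\le\|A\|+\|B\|$ for all spins and all sectors.

Lata{\l}a's theorem~\cite{Lat} implies that an $N\times N$ matrix with independent centered entries, whose fourth moments are at most $x^4$, has expected norm at most $Cx\sqrt N$. We apply it to the upper triangular parts of $A$ and $B$. Their entries are centered and bounded by $C(1+K_{ij}^2)/N$, so we may take $x=C/N$. By Markov's inequality there is a constant $C_1$ such that
\[
\|A\|+\|B\|\le C_1/\sqrt N
\]
with probability at least $1-\varepsilon$. We work on this event.

Averaging~\eqref{eq:decomp} over the pairs in $S$ gives
\[
|p_S-m|=\frac{|\one^TE_S\one|}{n(n-1)}\le\frac{C_1}{(n-1)\sqrt N}.
\]
Since $m=\gamma\beta^2/N+O(N^{-3/2})$, this proves~\eqref{eq:pS}. If $n\ge C\sqrt N$ with $C$ large, it also gives $\gamma\beta^2/(2N)\le p_S\le1/2$.

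The matrix with off-diagonal entries $p_{ij}-p_S$ on $S$ is $E_S-(p_S-m)(\one\one^T-I)$. Its norm is at most $2C_1/\sqrt N$. After division by $\sqrt{p_S(1-p_S)}$ the norm is at most $4C_1/(\beta_0\sqrt\gamma)$. Lemma~\ref{lem:relabel} now yields~\eqref{eq:TV}.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:blue}.}
The identity~\eqref{eq:decomp} still holds. Now $m\ge c_1/\sqrt N$ for some $c_1>0$, and the entries of $A$ and $B$ are bounded by $C(1+|K_{ij}|)/\sqrt N$. As above, $\|A\|+\|B\|\le C_1$ with probability at least $1-\varepsilon$.

Let $n=|S|$, and let $U\subset S$ have size $u\le n/2$, so that $u(n-u)\ge\delta uN/2$. If $u$ is at least a suitable integer constant $u_0$, then
\[
\sum_{i\in U,\,j\in S\setminus U}p_{ij}\ge mu(n-u)-C_1\sqrt{u(n-u)}\ge\frac m2u(n-u)\ge\frac{c_1\delta}4u\sqrt N.
\]
The probability that some such $U$ has no blue bond to $S\setminus U$ is therefore at most
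\[
\sum_{u_0\le u\le N}N^ue^{-c_1\delta u\sqrt N/4}\le Ce^{-c\sqrt N}.
\]

We may assume that $n\ge3u_0$. Suppose that the largest cluster misses at least $u_0$ sites of $S$. Then some union of clusters has size between $u_0$ and $n-u_0$: take the largest cluster if it has at least $u_0$ sites, and otherwise add clusters until the size reaches $u_0$. This union or its complement is a set $U$ as above, which proves the theorem.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:low}.}
We first derive the bound on $q_\beta$ from the marginal stability identity. Let $\Phi(x,y)$, for $x\in[0,1]$ and $y\in{\bf R}$, solve the Parisi equation for $\mu$. Let
\[
dy_x=\beta^2\mu([0,x])\,\Phi_y(x,y_x)\,dx+\beta\,dB_x,\qquad y_0=0.
\]
The following facts are known~\cite{AC,Chen}. The function $\Gamma(x)=\E\Phi_y(x,y_x)^2$ has the continuous derivative $\beta^2\E\Phi_{yy}(x,y_x)^2$, and $\Gamma(x)=x$ on the support of $\mu$. Also $\Phi_y(x,y)=\tanh y$ for $x\ge q_\beta$.

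By F1, $\Gamma(q_\beta)=q_\beta$ and $\Gamma'(q_\beta)=1$. Since $y_{q_\beta}$ is not almost surely zero,
\[
1=\beta^2\E\sech^4y_{q_\beta}<\beta^2\E\sech^2y_{q_\beta}=\beta^2(1-q_\beta).
\]
For Gaussian couplings, the rest of (a) follows from F1 and F2.

For general $\rho$ we apply Lemma~\ref{lem:compare} to indicator functions. It gives
\[
\limsup_{N\to\infty}\Prob(|Q|\le\varepsilon)\le C\mu([0,\varepsilon]),
\]
which implies P$1'$. It also shows that the triple of overlaps lies, with probability tending to one, within distance $\varepsilon$ of the support of its Gaussian limit. This gives the remaining claims of (a).

For (b) we use two classical results. If $np\to c>1$, then the largest component of $G(n,p)$ has size $n\theta(np)+\sqrt n\,s(c)Z_n$, where $Z_n$ is asymptotically standard normal (see~\cite{BR}). The second largest has size $(1+o_P(1))\log n/(c-1-\log c)$~\cite{ER}. Since these results hold along every such sequence, they hold uniformly for $np$ in compact subsets of $(1,\infty)$.

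By (a), $c_+$ and $c_-$ lie in such a compact set with probability tending to one. Theorem~\ref{thm:TV}, in which $\varepsilon$ is arbitrary, transfers both results to the two sectors, conditionally on the couplings and spins. It also gives $np_S=c_\pm+O_P(N^{-1/2})$. The function $D\theta(2\beta^2D)$ is strictly increasing for $2\beta^2D>1$. So by P$1'$ the two giants have different densities, and the larger one lies in the larger sector with probability tending to one. Since $c-1-\log c$ increases for $c>1$, the leading order of $L_3$ is given by the smaller sector. This proves (b).

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:CLT}.}
Fix $\eta=\pm1$. Let $S=\{i:\sigma_i^1\sigma_i^2=\eta\}$, $n=|S|$ and $D=n/N=(1+\eta Q)/2$. Let $\Lambda$ be $\Lambda_+(|Q|)$ if $\eta Q\ge0$ and $\Lambda_-(|Q|)$ otherwise. It is a continuous function of $Q$, because $\Lambda_+(0)=\Lambda_-(0)$. We claim that
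\begin{equation}
\label{eq:shift}
np_S=2\beta^2D-\frac{m_3\beta^3\Lambda}{D\sqrt N}+o_P(N^{-1/2}).
\end{equation}
Given~\eqref{eq:shift}, Taylor expansion yields
\[
n\theta(np_S)=ND\,\theta(2\beta^2D)-\sqrt N\,m_3\beta^3\theta'(2\beta^2D)\Lambda+o_P(\sqrt N).
\]
As in the previous proof, given the couplings and spins, the two giants are independent and asymptotically normal about $n\theta(np_S)$, with variances $ns(2\beta^2D)^2$. With F2 this gives the theorem. We prove~\eqref{eq:shift} in three steps.

\emph{Step 1: integration by parts.} Let $F$ be a function of polynomial growth with $\E F(K_e)=0$, and put $\alpha=\E K_eF(K_e)$. Let $x_e$ be functions of $(\sigma^1,\sigma^2)$ bounded by one. For $e=\{i,j\}$ write $y_e^\ell=\sigma_i^\ell\sigma_j^\ell$, and set
\[
W=N^{-3/2}\sum_eF(K_e)x_e,\qquad u_\ell=\beta N^{-2}\sum_ex_ey_e^\ell.
\]
Let $\Psi$ be the Gibbs average of a bounded function $f$ of $k$ replicas. Its derivative in $K_e$ is
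\[
\partial_e\Psi=\beta N^{-1/2}\big\langle f\,(y_e^1+\dots+y_e^k-ky_e^{k+1})\big\rangle.
\]
So its derivatives of order $j$ are $O(N^{-j/2})$. Taylor expansion in one or two couplings gives, for $e\ne e'$,
\begin{align*}
\E F(K_e)\Psi&=\alpha\,\E\partial_e\Psi+O(N^{-1}),\\
\E F(K_e)F(K_{e'})\Psi&=\alpha^2\,\E\partial_e\partial_{e'}\Psi+O(N^{-3/2}).
\end{align*}
For the second line, regard $\Psi$ as a function of $(x,x')=(K_e,K_{e'})$ and write it as
\[
\Psi(x,0)+\Psi(0,x')-\Psi(0,0)+xx'\partial_e\partial_{e'}\Psi(0,0)+O\big(|xx'|(|x|+|x'|)N^{-3/2}\big).
\]
The first three terms have mean zero against $F(x)F(x')$. Replacing $\partial_e\partial_{e'}\Psi(0,0)$ by its mean over the two couplings costs $O(N^{-3/2})$.

Now sum over the edges. The terms with $e=e'$ contribute $O(1/N)$. For bounded $\varphi$ we obtain
\begin{align}
\E\langle W\varphi(Q)\rangle&=\alpha\,\E\langle(u_1+u_2-2u_3)\varphi(Q)\rangle+O(N^{-1/2}),\label{eq:W1}\\
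\E\langle W^2\rangle&=\alpha^2\,\E\langle(u_1+u_2-2u_3)(u_1+u_2+u_3-3u_4)\rangle+O(N^{-1/2}).\label{eq:W2}
\end{align}
In particular $W=O_P(1)$, and $W=o_P(1)$ if $\alpha=0$.

\emph{Step 2: the energy of a sector.} Take $F(x)=x|x|$, so that $\alpha=m_3$, and take
\[
x_e=y_e^1\,\one\{e\subset S\}=(\sigma_i^1+\eta\sigma_i^2)(\sigma_j^1+\eta\sigma_j^2)/4.
\]
Denote the resulting $W$ by $W_*$. Up to errors $O(1/N)$, we have $u_\ell=(\beta/8)(R_{1\ell}+\eta R_{2\ell})^2$, and so $u_1=u_2=\beta D^2/2$. We show that
\begin{equation}
\label{eq:energy}
W_*=m_3\,h(Q)+o_P(1),\qquad h(Q)=\beta D^2-\beta\Lambda/4.
\end{equation}

Pass to the limiting array of F2. Let $q=r_{12}$, which is positive almost surely, and let $\pm$ be the sign of $\eta R_{12}$. For $\ell\ge3$ we have $u_\ell=(\beta/8)(r_{1\ell}\pm r_{2\ell})^2$. Define
\[
\psi(r)=\big(r\pm(r\wedge q)\big)^2-\tfrac12\big((r\wedge q)\pm(r\wedge q)\big)^2.
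\]
By ultrametricity, either $r_{1\ell}=r_{2\ell}\le q$, or one of them equals $q$ and the other is larger. In both cases
\[
u_\ell=(\beta/8)\big(\psi(r_{1\ell})+\psi(r_{2\ell})\big).
\]
Splitting the integral at $q$ shows that $\int\psi\,d\mu+\psi(q)=\Lambda_\pm(q)$. The Ghirlanda-Guerra identities for $j=2$ and $j=3$ then give
\[
\E[u_3\mid R_{12}]=\beta\Lambda/8,\qquad 3\,\E[u_4\mid R_{12},R_{13},R_{23}]=\beta\Lambda/4+u_3.
\]
Thus $u_1+u_2+u_3-3u_4$ has conditional mean $h$ given the overlaps of three replicas, and $u_1+u_2-2u_3$ has conditional mean $h$ given $R_{12}$.

By~\eqref{eq:W2}, $\E\langle W_*^2\rangle\to m_3^2\E h^2$. By~\eqref{eq:W1}, $\E\langle W_*h(Q)\rangle\to m_3\E h^2$. Hence $\E\langle(W_*-m_3h(Q))^2\rangle\to0$, which proves~\eqref{eq:energy}.

\emph{Step 3: expansion of $p_S$.} Since $g(x)=4x^2-8x^3+O(x^4)$ for $x\ge0$, for $e\subset S$ we have
\[
p_e=\frac{2\beta^2}N\big(K_e^2+K_e|K_e|y_e^1\big)-\frac{4\beta^3}{N^{3/2}}\big(|K_e|^3+K_e^3y_e^1\big)+O\Big(\frac{K_e^4}{N^2}\Big).
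\]
Apply Step 1 with $F(x)=x^2-1$, for which $\alpha=0$, and with $F(x)=|x|^3-m_3$ and $F(x)=x^3$. This gives
\[
\sum_{e\subset S}p_e=\binom n2\Big(\frac{2\beta^2}N-\frac{4\beta^3m_3}{N^{3/2}}\Big)+2\beta^2\sqrt N\,W_*+o_P(\sqrt N).
\]
By Theorem~\ref{thm:low}(a), $D$ is bounded below with probability tending to one. Multiplying by $2/(n-1)$ and using~\eqref{eq:energy}, we find
\[
np_S=2\beta^2D+\frac{4\beta^2m_3}{\sqrt N}\Big(\frac{h(Q)}D-\beta D\Big)+o_P(N^{-1/2}).
\]
This is~\eqref{eq:shift}, and the proof is complete.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:crit}.}
The two sectors have sizes $n=N(1\pm Q)/2$. By~\eqref{eq:pS}, $np_S=\beta^2(1\pm Q)+O_P(N^{-1/2})$, so
\[
n^{1/3}(np_S-1)=t\pm2^{-1/3}N^{1/3}Q+o_P(1).
\]
Given the couplings and spins, \eqref{eq:TV} allows us to replace the two graphs by independent Erd{\H o}s-R{\'e}nyi graphs with these parameters. Choose a Skorokhod representation in which the parameters converge almost surely, and apply Aldous's theorem conditionally on them. Since merging is continuous on $\ell^2$, this proves (a).

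For (b) we compare intensities. Janson and Spencer~\cite{JS} showed that the points of $\xi(t)$ have intensity
\[
I_t(x)=f(x)\exp\big(x^2t/2-xt^2/2\big),\qquad x>0,
\]
where $f$ is positive, continuous and independent of $t$. With $Y=2^{-1/3}X$, the limit in~\eqref{eq:crit} therefore has intensity
\[
\E[I_{t+Y}(x)+I_{t-Y}(x)]=2I_t(x)\,\E\Big[e^{-xY^2/2}\cosh\big(Yx(x/2-t)\big)\Big].
\]
Since $\cosh z\le e^{z^2/2}$, the expression in the last brackets is at most
\[
\exp\Big(-\frac{xY^2}2\big(1-x(x/2-t)^2\big)\Big).
\]
If $\Prob(Y\ne0)>0$, the intensity is thus strictly below $2I_t(x)$ for all small $x$. The intensity of $\xi(t)\cup\xi'(t)$ is $2I_t$, so the two laws differ.

For (c), Du and Huang~\cite[Theorem~1.1 and Corollary~1.2]{DH} proved that, for Gaussian couplings at $\beta=1$, $N^{1/3}Q$ converges in distribution to a variable with positive second moment. Pei~\cite{Pei2} proved that the limit is the same for bounded even $\rho$. Part (a) gives the first claim.

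If $\rho$ has a finite moment generating function, Lemma~\ref{lem:compare} shows that $N^{1/3}Q$ is tight, and that none of its subsequential limits is almost surely zero. The second claim follows from (a) and (b), applied along a subsequence.

\end{document}
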